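\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,xspace}
\usepackage[small]{caption}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\ALG}{\textnormal{\textsc{Alg}}\xspace}
\newcommand{\OPT}{\textnormal{\textsc{Opt}}\xspace}
\newcommand{\FIFO}{\textnormal{FIFO}\xspace}
\newcommand{\delay}{\operatorname{delay}}

\title{\bfseries One Witness per Block:\\
A Simple Analysis of Paging with Delay and Deadlines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit deterministic online paging with delay, where a cache holds $k$
pages and requests may wait at a cost. Melnyk, Thelen and Wang recently used
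a potential function to prove that first-in, first-out (\FIFO) replacement
with a delay threshold is strictly $(2k+2)$-competitive. We prove the same
theorem by a short pigeonhole argument: any $k+1$ consecutive fetches of
\FIFO include a page that the optimum lacks at the last of them, and this
page accounts for one unit of the optimal cost. Their bounds for one hole
(one page outside the cache) and for deadlines also follow by counting.

For deadlines, we further shorten and strengthen their lower bound of
$k+\frac12$. With $m$ holes, no deterministic algorithm has competitive
ratio below $k+1-\frac1m$. Hence $k+1$ is the best guarantee that does not
depend on the number of pages.
\end{abstract}

\section{Introduction}

A paging algorithm keeps $k$ out of $n$ pages in a cache and pays for every
page that it fetches. If requests must be served on arrival, the optimal
deterministic competitive ratio is $k$~\cite{ST}. Azar et al.~\cite{AGGP}
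introduced paging with delay, in which a request may wait for a penalty, so
that one fetch can serve many requests. They gave an $O(k)$-competitive
algorithm, and Krneti\'c et al.~\cite{KMWW} proved a lower bound of $2k+1$.

Melnyk, Thelen and Wang~\cite{MTW} refuted the matching upper bound claimed
for the algorithms of~\cite{KMWW}, and came within one of the lower bound.
Their algorithm, $\delta$-\FIFO, fetches a page when its waiting requests
have accumulated delay cost $\delta$, and evicts the page that has been
cached longest. Their main theorem gives the ratio $2k+2$ for $\delta=1$.
Its proof defines a time window for each fetch and a potential that sums
queue ranks. It then bounds the change of the potential at online and
offline moves, and combines these bounds in three cases per window.

For classical paging there is an easier route: group the online faults into
blocks, and show that the optimum pays during each block~\cite{ST}. With
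delay, this statement is false, because the optimum may have served the
requests long before.

\begin{example}\label{ex}
Let $k=1$ and let page $a$ be cached initially. Requests for $b$ and $c$
arrive at time $0$ and reach delay cost $1$ at times $1$ and $2$. A request
for $a$ arrives at time $2$ and reaches delay cost $1$ at time $3$. The
pages cached by $1$-\FIFO, in blocks of $k+1$, are
\[
    a\;\;b \;\mid\; c\;\;a .
\]
An optimal schedule fetches $b$, $c$ and $a$ at time $0$, and pays nothing
during the second block. Still, it lacks $c$ when that block ends, and the
block can be charged to the eviction of $c$ at time $0$.
\end{example}

We show that this repair always works. Each block is charged on the timeline
of a single page, and the charge may reach back to the previous block that
was charged to the same page.

\paragraph*{Our results}
Our main contribution is a simpler proof of the following theorem.

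\begin{theorem}[Melnyk, Thelen and Wang~\cite{MTW}]\label{thm:main}
For all $n>k\geq1$ and every instance $\sigma$ of paging with delay, the
cost of $1$-\FIFO is at most $(2k+2)\,\OPT(\sigma)$.
\end{theorem}

The proof is one counting argument (Lemma~\ref{lem:blocks}). It uses no
potential function and no earlier result. The rest of the paper is not
needed for it. There we recover the other upper bounds of~\cite{MTW}, also
without a potential, and improve their lower bound for deadlines.

\begin{theorem}\label{thm:lower}
Let $k,m\geq1$. On $n=k+m$ pages, no deterministic online algorithm for
paging with deadlines has competitive ratio below $k+1-\frac1m$, even if it
is clairvoyant.
\end{theorem}

For $m=2$, this is the bound $k+\frac12$ of~\cite{MTW}, which is proved
there by maintaining three invariants for a family of offline schedules. We
write down a single schedule instead. For $m\geq3$ the bound is, to our
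knowledge, new. Table~\ref{tab} lists the results.

\begin{table}[htbp]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Problem & Holes & Lower bound & Upper bound of~\cite{MTW}\\
\midrule
Delay & $m=1$ & $2k+1$~\cite{KMWW} & $2k+1$ (Theorem~\ref{thm:one})\\
      & $m\geq2$ & $2k+1$~\cite{KMWW} & $2k+2$ (Theorem~\ref{thm:main})\\
\midrule
Deadlines & $m=1$ & $k$~\cite{ST} & $k$ (Theorem~\ref{thm:deadlines})\\
      & $m\geq2$ & $k+1-\frac1m$ (Theorem~\ref{thm:lower})
      & $k+1$ (Theorem~\ref{thm:deadlines})\\
\bottomrule
\end{tabular}
\caption{Deterministic competitive ratios on $k+m$ pages. Theorem numbers
refer to the proofs in this paper. All upper bounds are strict.}
\label{tab}
\end{table}

\paragraph*{Related work}
The closest work is~\cite{MTW}, from which we take the model and the
algorithms. Our two cases, an offline eviction or an offline delay,
correspond to two of the three cases in their accounting. What changes is
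that we examine one page per block, chosen so that the remaining case cannot
occur. This removes the need for their rank potential, which they trace
to~\cite{FM}. Blocks of faults go back to Sleator and Tarjan~\cite{ST}.
Azar et al.~\cite{AGGP} cut the timeline of each page into intervals in
their reduction to classical paging. The hitting-set constraints of Gupta et
al.~\cite{GKP} also rest on the absence of one among $k+1$ requested pages.

Our lower bound borrows three ideas from~\cite{MTW}: requests held across
phases, occasional short phases, and offline detours that serve a held
request early. Its phases are the marking phases of classical paging, as
in~\cite{FKLMSY}.

For weighted paging with delay, Born et al.~\cite{BDT} and Naor and
Tsachor~\cite{NT} give randomized $O(\log k)$-competitive algorithms. Lu et
al.~\cite{LRL} obtain the ratio $5k+3$ in a different model, where only the
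oldest waiting request for a page incurs delay.

\section{Model and notation}

We use the model of~\cite{MTW}. Let $V$ be a set of $n>k\geq1$ pages. An
instance $\sigma$ is a finite sequence of requests. A request $r$ consists
of a page, an arrival time $a_r\geq0$, and a continuous, nondecreasing,
unbounded function $\delay_r\colon[0,\infty)\to[0,\infty)$ with
$\delay_r(0)=0$.

All algorithms start from the same cache $C_0$ of $k$ pages and never cache
more than $k$ pages. The pages missing from a full cache are its
\emph{holes}. A fetch costs $1$ and an eviction costs nothing. Several moves
may happen at one instant. An algorithm \emph{holds} a page at time $t$ if
the page is cached before, between or after its moves at time $t$. A request
$r$ is served at the first time $s\geq a_r$ at which its page is held, and
then costs $\delay_r(s-a_r)$.

An online algorithm learns of each request on arrival, and is
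\emph{clairvoyant} if it also learns the whole delay function. It is
\emph{$\rho$-competitive} if $\ALG(\sigma)\leq\rho\,\OPT(\sigma)+c$ for all
$\sigma$ and some constant $c$, and \emph{strictly} so if $c=0$. Here \OPT
is an optimal offline schedule. We write $\OPT(\sigma)=F+D$, where $F$ is
its number of fetches and $D$ is its delay cost. Postponing an eviction
until the slot is needed increases neither cost. We therefore assume that
the cache of \OPT stays full, so that \OPT makes exactly $F$ evictions.

\paragraph*{Paging with deadlines}
Here a request has a deadline $d_r\geq a_r$ in place of a delay function. It
must be served during $[a_r,d_r]$, and only fetches are paid for. A
clairvoyant algorithm learns $d_r$ at time $a_r$.

\paragraph*{Timing convention}
Simultaneous events are ordered as in~\cite{MTW}: arrivals, offline moves,
online moves, and expiry of deadlines.

\section{FIFO upper bounds for paging with delay}\label{sec:delay}

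\subsection{The \texorpdfstring{$\delta$}{delta}-FIFO algorithm}

Fix $\delta>0$. The algorithm keeps its cache as a queue, with $C_0$ in any
order. When the waiting requests for an uncached page reach total delay cost
$\delta$, it evicts the front of the queue and appends that page. This event
is a \emph{payment}. Simultaneous payments are made in any order.

Let $P$ be the number of payments. Payment $i$ happens at time $t_i$,
fetches page $v_i$, and serves a set $R_i$ of requests. The sets $R_i$ are
disjoint, and
\begin{equation}\label{eq:threshold}
    \sum_{r\in R_i}\delay_r(t_i-a_r)=\delta .
\end{equation}
All other requests are served on arrival. Since delay functions are
nondecreasing, we obtain the following.

\begin{observation}\label{obs}
$\delta$-\FIFO pays $(1+\delta)P$ in total. If \OPT serves no request of
$R_i$ by time $t_i$, then it pays at least $\delta$ in delay for $R_i$.
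\end{observation}

\subsection{Bounding the number of payments}

\paragraph*{Blocks}
Write the initial queue, front first, as $v_{1-k},\dots,v_0$, and consider
the list
\[
    v_{1-k},\dots,v_0,\;v_1,\dots,v_P .
\]
Just before payment $i$, the queue is $v_{i-k},\dots,v_{i-1}$, and it does
not contain $v_i$. Thus any $k+1$ consecutive entries are distinct pages.
Cut the list from the left into \emph{blocks} of $k+1$ entries, and discard
the at most $k$ entries that remain. This leaves at least $P/(k+1)$ blocks.

The last entry of a block is a payment, and we call its time the \emph{end
time} of the block. Each page of the block is in the cache of \FIFO just
before or just after that payment.

\paragraph*{Charging the blocks}
Every block pays for itself with one offline eviction or with $\delta$ units
of offline delay.

\begin{lemma}[Block accounting]\label{lem:blocks}
For every $\delta>0$, we have $P\leq(k+1)(F+D/\delta)$.
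\end{lemma}

\begin{proof}
Consider a block with end time $T$. After its moves at time $T$, \OPT lacks
at least one of the $k+1$ pages of the block. Choose such a page $w$ as the
\emph{witness} of the block. Let $I=(T',T]$, where $T'$ is the end time of
the latest earlier block with witness $w$. If there is no such block, let
$I=[0,T]$.

\emph{Case 1: \OPT holds $w$ at some time in $I$.}
Then it evicts $w$ during $I$. Blocks with the same witness have disjoint
intervals, so no eviction is counted twice. Hence this case occurs at most
$F$ times.

\emph{Case 2: \OPT never holds $w$ during $I$.}
The entry $w$ of the block is not one of the $k$ initial entries, since
those lie in the first block, where $0\in I$, and \OPT holds them at time
$0$. So it is a payment $j$, with $t_j\leq T$. If $T'$ is defined, then
\FIFO held $w$ at time $T'$, before payment $j$, so every request for $w$
that arrived by time $T'$ was served before payment $j$. Therefore all
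requests of $R_j$ arrive during $I$, and \OPT serves none of them by time
$T$. By Observation~\ref{obs}, it pays at least $\delta$ for $R_j$.
Different blocks yield different $j$, so this case occurs at most $D/\delta$
times.

There are at least $P/(k+1)$ blocks, and the claim follows.
\end{proof}

\paragraph*{Competitive guarantees}
It remains to choose the threshold.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\delta=1$, Observation~\ref{obs} and Lemma~\ref{lem:blocks} give
\[
    \ALG(\sigma)=2P\leq2(k+1)(F+D)=(2k+2)\,\OPT(\sigma).\qedhere
\]
\end{proof}

The sharper bound for one hole follows from a different count, in which
payments are grouped by the cache of \OPT.

\begin{theorem}[\cite{MTW}]\label{thm:one}
If $n=k+1$, then $P\leq kF+(k+1)D/\delta$. In particular, with
$\delta=\frac{k+1}k$ the algorithm is strictly $(2k+1)$-competitive.
\end{theorem}

\begin{proof}
For $i>1$, page $v_i$ is the unique hole of \FIFO, so it was evicted at
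payment $i-1$. Hence the requests of $R_i$ arrive between payments $i-1$ and
$i$ in the order of events. This also holds for $i=1$ if payment $0$ means
the start.

Let $O_0=C_0,O_1,\dots,O_F$ be the successive caches of \OPT. Assign payment
$i$ to an index $f$ that is current at some moment between payments $i-1$
and $i$, with $v_i\in O_f$ if possible. Call the payment \emph{missed} if
$v_i\notin O_f$. In that case \OPT serves no request of $R_i$ by time $t_i$,
so at most $D/\delta$ payments are missed.

The assigned index is nondecreasing in $i$, so the payments assigned to $f$
are consecutive. Any $k+1$ consecutive ones among them fetch every page,
including the hole of $O_f$, and thus include a missed payment. If $b_f$ of
them are missed, their number is therefore at most $k+(k+1)b_f$. For $f=0$
it is at most $(k+1)b_0$, because the first of them, if any, is payment $1$,
and $v_1\notin O_0$. Summing over $f$ proves the inequality.

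For $\delta=\frac{k+1}k$, it reads $P\leq k\,\OPT(\sigma)$, and each payment
costs $\frac{2k+1}k$.
\end{proof}

\section{FIFO upper bounds for paging with deadlines}

\emph{Deadline-triggered} \FIFO uses the same queue, but makes a payment
when a waiting request reaches its deadline. Its cost is $P$.

\begin{theorem}[\cite{MTW}]\label{thm:deadlines}
Deadline-triggered \FIFO pays at most $(k+1)\,\OPT(\sigma)$ on every
instance $\sigma$, and at most $k\,\OPT(\sigma)$ if $n=k+1$.
\end{theorem}

\begin{proof}
The counts in Lemma~\ref{lem:blocks} and Theorem~\ref{thm:one}
use~\eqref{eq:threshold} only in Case~2 and for missed payments. In both
situations, \OPT serves no request of some set $R_j$ by time $t_j$. This is
now impossible, since $R_j$ contains a request with deadline $t_j$. The two
counts therefore give $P\leq(k+1)F$ and, for $n=k+1$, $P\leq kF$.
\end{proof}

\section{A lower bound for paging with deadlines}

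We now prove Theorem~\ref{thm:lower}. The adversary works in phases, each on
$k+1$ pages. The last page to be requested in a phase gets a distant
deadline and is left out of the next $m-1$ phases. The online algorithm pays
at least $k+1$ per phase, or $k$ in every $m$-th phase, while an offline
schedule pays $1$ per phase.

\subsection{The adversary}

Fix a deterministic online algorithm \ALG and an integer $N\geq1$. Call the
holes of $C_0$ $h_{1-m},\dots,h_0$. Phase $i=1,2,\dots$ uses the pages
\[
    S_i=V\setminus\{h_{i-m+1},\dots,h_{i-1}\}
\]
and selects a page $h_i\in S_i$. By induction, any $m$ consecutive pages of
the sequence $(h_i)$ are distinct. Hence $|S_i|=k+1$ and $h_{i-m}\in S_i$.

Phases $1,m+1,2m+1,\dots$ are \emph{short}. Phase $i$ starts with all pages
of $S_i$ unmarked, except that $h_{i-m}$ is marked if the phase is short.
Its $j$-th request arrives at time $i-\frac1{j+1}$ and asks for a page
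$p\in S_i$ that \ALG lacks at that moment.
\begin{enumerate}
\item If $S_i\setminus\{p\}$ contains an unmarked page, the request is
\emph{immediate}: its deadline is its arrival time. We mark $p$ and continue
the phase.
\item Otherwise, $p$ is the only unmarked page. The request is \emph{held}:
its deadline is $i+m-1$. We set $h_i=p$ and end the phase.
\end{enumerate}
Let $\sigma_N$ consist of the first $N$ requests, and let the last of them
belong to phase $\ell$. If this phase has not ended, let $h_\ell$ be any
unmarked page of $S_\ell$. For every $i\leq\ell$, page $h_i$ is never marked
in phase $i$. It follows that
\begin{enumerate}
\item[(a)] no immediate request of phase $i$ asks for $h_i$, and
\item[(b)] $h_i\neq h_{i-m}$ if phase $i$ is short.
\end{enumerate}

\subsection{Cost analysis}

\begin{lemma}\label{lem:alg}
$\ALG(\sigma_N)\geq N$.
\end{lemma}

\begin{proof}
Each request $r$ asks for a page that \ALG lacks, so \ALG fetches this page
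during $[a_r,d_r]$. For any one page, these intervals are disjoint. Indeed,
after a held request in phase $i$, page $h_i$ is not requested before phase
$i+m$, whose requests arrive after the deadline $i+m-1$.
\end{proof}

\begin{lemma}\label{lem:opt}
$\OPT(\sigma_N)\leq\ell+m$.
\end{lemma}

\begin{proof}
For $i=1,\dots,\ell$, keep the cache
\[
    S_i\setminus\{h_i\}=V\setminus\{h_{i-m+1},\dots,h_i\}
\]
during the interval $(i-1,i)$. By~(a), this serves all immediate requests.
To reach this cache, at time $i-1$ we evict $h_i$ and fetch $h_{i-m}$,
unless the two pages coincide, in which case no move is needed.

Let $m<i\leq\ell$. The held request of phase $i-m$ arrives before time $i-m$
and has deadline $i-1$. If $h_i\neq h_{i-m}$, the move at time $i-1$ serves
it. Otherwise we have saved that move, and we spend one fetch on a detour.
Let $g\leq i$ be the latest short phase, so that $i-m\leq g-1\leq i-1$.
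By~(b), a move takes place at time $g-1$. Between its eviction and its
fetch, we load $h_{i-m}$ into the free slot and evict it again. This serves
the held request in time.

So far we have made at most one fetch for each $i\leq\ell$. At most $m$ held
requests remain, from the phases after phase $\ell-m$. Their deadlines are
at least $\ell$, and we serve them one by one at time $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\gamma=k+1-\frac1m$. A completed phase requests every page that was
unmarked at its start. It therefore has at least $k$ requests if it is
short, and at least $k+1$ otherwise. Phase $\ell$ has at least one request,
so
\[
    N\geq(k+1)(\ell-1)-\left\lceil\frac{\ell-1}m\right\rceil+1
    \geq\gamma(\ell-1).
\]
For $0\leq\rho<\gamma$, Lemmas~\ref{lem:alg} and~\ref{lem:opt} now give
\[
    \ALG(\sigma_N)-\rho\,\OPT(\sigma_N)
    \geq N\left(1-\frac\rho\gamma\right)-\rho(m+1).
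\]
The right-hand side is unbounded in $N$, so \ALG is not $\rho$-competitive.
\end{proof}

\section{Discussion and future work}

The block argument gives each factor of $2k+2$ a direct meaning: $2$ is the
price of a payment, and $k+1$ is the number of distinct pages needed to find
one that the optimum lacks. For deadlines, the optimal deterministic ratio
on $k+m$ pages lies in $[k+1-\frac1m,\,k+1]$. Its exact value for fixed
$m\geq2$ remains open.

Theorem~\ref{thm:lower} also has a consequence for \emph{threshold
algorithms}, which time their fetches like $\delta$-\FIFO for some fixed
$\delta>0$ but may use any deterministic eviction rule.
By~\cite[Proposition~6.3]{MTW}, a deterministic lower bound $\rho\geq1$ for
deadlines on $n\geq k+1$ pages implies the lower bound $\rho+k+1$ for
threshold algorithms with delay on the same pages. Our bound thus yields
$2k+2-\frac1m$, so no threshold algorithm improves on
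Theorem~\ref{thm:main} by a margin independent of $n$. For unrestricted
algorithms with delay and at least two holes, the gap between $2k+1$ and
$2k+2$ remains.

\paragraph*{Disclosure of AI assistance}
This paper was written by Claude, an AI model. Its proofs have not been
checked in a proof assistant.

\end{document}
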